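\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textbf{On the optimal distortion of normed spaces in the $L^p$-metric on groups of area-preserving diffeomorphisms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ be the group of area-preserving diffeomorphisms of the two-sphere, or of any compact oriented surface, with the $L^p$-metric. We prove that for $1\le p<\infty$ the least distortion with which a normed space of finite or countable dimension embeds into $\G$ equals the least distortion with which it embeds linearly into $L^p[0,1]$. This holds both for group embeddings and for arbitrary maps, and in finite dimension it also holds for $p=\infty$. In particular $\G$ contains almost isometric flats of infinite dimension. Along the way we answer a question of Sapir for $p=1$ and $p=\infty$.
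\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

The $L^p$-norm of an area-preserving diffeomorphism measures how much an incompressible fluid has to move in order to produce it. Eliashberg and Ratiu \cite{ER} confirmed Shnirel'man's conjecture that this norm is unbounded for the disc. Another approach, suggested in \cite{Sh} and carried out by Gambaudo and Lagrange \cite{GL}, bounds the norm from below by the average winding of pairs of trajectories. For the disc it led to quasi-isometric embeddings of $\Z^d$ and of free groups \cite{BG}, and of right-angled Artin groups \cite{CW,KK}, and to bi-Lipschitz embeddings of $\R^d$ \cite{B}.

For the two-sphere, Brandenbursky and Shelukhin \cite{BS13} constructed a bi-Lipschitz group embedding of $\R^d$ for every $d$ and every $p>2$. They later reached all $p\ge1$ by means of the cross-ratio \cite{BS17}. With Marcinkowski \cite{BMS}, they extended the underlying bounds on quasimorphisms, and the embeddings of right-angled Artin groups, to all compact orientable surfaces.

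In these results the embedded group is finitely generated or finite-dimensional, and the constants depend on it. Sapir asked whether the lattice $\Z^\infty\subset\ell^1$ embeds quasi-isometrically in the case of the disc. The question is recorded in \cite{B}, where the semigroup of finitely supported non-negative sequences is embedded. Flats of infinite dimension are known for Hofer's metric on the sphere \cite{PS}. That metric, however, measures the size of a Hamiltonian, whereas the $L^p$-length measures its gradient.

In this paper we find the optimal constant in the theorem of \cite{BS13}, for every norm on $\R^d$, every $p\in[1,\infty]$ and every surface. For $p<\infty$ we do the same in countable dimension. The main point is that twists of a thin annulus around a small disc are almost length-minimizing, for all time and uniformly in the twisting profile.

We take the winding of pairs of points from \cite{Sh,GL}, and the use of the cross-ratio on the sphere from \cite{BS17}. Two changes make the method sharp. First, we average over only one point of the pair, which gives a function on the surface whose $L^p$-norm we can estimate. Second, we keep the sign of the winding. The average rate of winding is then expressed by a Cauchy transform, and the Ahlfors--Beurling inequality \cite{AB} says that the most efficient way to wind around a given amount of fluid is to run along the boundary of a round disc.

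\subsection{Preliminaries}

\subsubsection{The $L^p$-metric}

Let $(M,g)$ be a compact connected oriented Riemannian surface, possibly with boundary, and let $\mu$ be its area form. By a \emph{path} we mean a smooth area-preserving isotopy $\{\phi_t\}_{t\in[0,1]}$ with $\phi_0=\Id$, compactly supported in the interior of $M$. The endpoints of paths form the group $\G$. If $X_t$ is the vector field generating a path and $1\le p\le\infty$, put
\[
l_p(\{\phi_t\})=\int_0^1\|X_t\|_{L^p(M)}\,dt,\qquad
\|\phi\|_p=\inf_{\phi_1=\phi}l_p(\{\phi_t\}),\qquad
d_p(\phi,\psi)=\|\phi\psi^{-1}\|_p .
\]
Norms of functions are always written $\|\cdot\|_{L^p}$.

We will use Schur's test in the following form. If a kernel $q\ge0$ satisfies $\int q(x,y)\,dy\le a$ for all $x$ and $\int q(x,y)\,dx\le b$ for all $y$, then the operator $u\mapsto\int q(\cdot,y)u(y)\,dy$ has norm at most $a^{1-1/p}b^{1/p}$ between the corresponding $L^p$-spaces.

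\subsubsection{Distortion}

A map $F$ between metric spaces has \emph{distortion} at most $\Lambda$ if for some $s>0$ and all $x,y$,
\[
s\Lambda^{-1}d(x,y)\le d(F(x),F(y))\le s\,d(x,y).
\]
For a non-zero separable real normed space $V$, let $c_p(V)\in[1,\infty]$ be the infimum of the distortions of linear maps $V\to L^p[0,1]$. By the Banach--Mazur theorem $c_\infty(V)=1$. Dimension means algebraic dimension, and $\ell^p_d$ is $\R^d$ with the $\ell^p$-norm.

We need the following standard linearization theorem (\cite{HM}, see also \cite[Chapter 7]{BL}).
\begin{itemize}
\item[(L)] Let $p<\infty$. If every finite subset of a separable normed space $V$ embeds into an $L^p$-space with distortion at most $\Lambda$, then $c_p(V)\le\Lambda$.
\end{itemize}
Indeed, an ultraproduct embeds all of $V$ into an $L^p$-space with distortion at most $\Lambda$. The differentiation theorem of \cite{HM} gives a linear embedding into the bidual with the same bound. The bidual is again an $L^p$-space, and its separable subspaces embed isometrically into $L^p[0,1]$.

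\subsection{Main results}

We begin with the basic estimate. It has no additive error.

\begin{thm}\label{T:estimate}
Let $\eps>0$.
\begin{enumerate}
\item[(a)] For $1\le p<\infty$ there is a homomorphism $I\colon C_c^\infty(0,1)\to\G$ such that for all $u$,
\[(1-\eps)\|u\|_{L^p}\le\|I(u)\|_p\le\|u\|_{L^p}.\]
\item[(b)] For $p=\infty$ the same holds with $\frac13-\eps$ in place of $1-\eps$.
\item[(c)] For every $d$ there is a homomorphism $I\colon\R^d\to\G$ such that for all $v$,
\[(1-\eps)\max_j|v_j|\le\|I(v)\|_\infty\le\max_j|v_j|.\]
\end{enumerate}
In each case the image can be chosen to consist of autonomous Hamiltonian diffeomorphisms supported in a prescribed non-empty open set.
\end{thm}

In the opposite direction, no algebraic assumption on the embedding is needed.

\begin{thm}\label{T:obstruction}
Let $1\le p\le\infty$ and let $V$ be a separable normed space. If there is a map $V\to(\G,d_p)$ of distortion at most $\Lambda<\infty$, then $c_p(V)\le\Lambda$. If in addition $V$ is complete, then $\dim V<\infty$.
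\end{thm}

Together these give our main result.

\begin{thm}\label{T:main}
Let $V$ be a normed space. Suppose that $V$ has finite dimension and $1\le p\le\infty$, or that $V$ has countable dimension and $1\le p<\infty$. Then the infimum of the distortions of group embeddings $V\to(\G,d_p)$, and the infimum of the distortions of all maps $V\to(\G,d_p)$, are both equal to $c_p(V)$.

For $p=\infty$, every normed space of countable dimension has a group embedding of distortion at most $3+\eps$, for every $\eps>0$.
\end{thm}

For the Euclidean norm, and for the $\ell^1$-norm used in \cite{BS13}, this reads as follows.

\begin{cor}\label{C:finite}
The infimal distortion of $\ell^2_d$ in $(\G,d_p)$ is $1$ for all $d$ and $p$. That of $\ell^1_d$ is exactly $d^{1-1/p}$ for $1\le p\le2$, is of order $\sqrt d$ for fixed $2<p<\infty$, and is $1$ for $p=\infty$.
\end{cor}

The next corollary answers Sapir's question for $p=1$ and $p=\infty$.

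\begin{cor}\label{C:infinite}
The group $\Z^\infty\subset\ell^1$ has a bi-Lipschitz group embedding into $(\G,d_1)$ and into $(\G,d_\infty)$. The whole space $L^p[0,1]$ embeds quasi-isometrically into $(\G,d_p)$ for $p<\infty$, and every separable metric space embeds quasi-isometrically into $(\G,d_\infty)$.
\end{cor}

\begin{cor}\label{C:exponent}
No two of the metric spaces $(\G,d_p)$, $1\le p\le\infty$, are bi-Lipschitz homeomorphic.
\end{cor}

\begin{rmk}
The infimum over group embeddings in Theorem \ref{T:main} is in general not attained; see Appendix \ref{A:isometric}. Two questions are not settled here. The proof of Theorem \ref{T:obstruction} uses small scales, so it does not decide Sapir's question, which concerns quasi-isometric embeddings, for $1<p<\infty$. We also do not know the best constant for $p=\infty$ in infinite dimension.
\end{rmk}

\section{Proof}\label{S:proof}

In this section we deduce Theorem \ref{T:estimate} from a topological bound and an analytical bound, which are proved in Sections \ref{S:top} and \ref{S:an}.

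We start with two reductions. If $M$ has boundary, we enlarge it to a closed Riemannian surface. This can only decrease $\|\cdot\|_p$, while our upper bounds will be lengths of explicit paths supported in the prescribed open set. So we assume that $M$ is closed.

Next, choose a complex-valued Darboux coordinate $\zeta$, centred at a point of the prescribed open set, in which $g$ is Euclidean at the origin. The matrix of $g$ is $\exp S$, with $S$ symmetric and traceless and $S(0)=0$. Cutting $S$ off near the origin preserves $\mu$ and changes all lengths by a factor arbitrarily close to $1$. Hence we may assume that $g=|d\zeta|^2$ near the closure of a disc $U=\{|\zeta|<R\}$ inside the prescribed set. Until the end of Section \ref{S:an}, the letter $C$ denotes constants depending only on $M$, $g$ and $U$.

Lift $g$ and $\mu$ to the universal cover $\tM$, and identify $U$ with one of its lifts. Identify $\tM$ conformally with $\C\cup\{\infty\}$, with $\C$ or with the unit disc, and put $\kappa=1,0,-1$ respectively. Deck transformations are isometries of
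\[g_\kappa=(1+\kappa|x|^2)^{-2}|dx|^2,\]
so $g$ and $g_\kappa$ are uniformly comparable. For $x\neq y$ in $\tM$ define a complex linear functional on $T_x\tM$ by
\[
k(x,y)=\partial_x\log\frac{|x-y|^2}{(1+\kappa|x|^2)(1+\kappa|y|^2)}
=\Big(\frac1{x-y}-\frac{\kappa\bar x}{1+\kappa|x|^2}\Big)dx .
\]
The argument of the logarithm depends only on the $g_\kappa$-distance $\rho$ between $x$ and $y$. Therefore $k$ is also defined at $\infty$, and is invariant under orientation-preserving isometries of $g_\kappa$. Moving $x$ to $0$, we see that its $g_\kappa$-norm is $\cot\rho$, $1/\rho$ or $\coth\rho$. With norms and distances taken in $g$, it follows that
\begin{equation}\label{E:size}
|k(x,y)|\le C\big(1+\dist(x,y)^{-1}\big).
\end{equation}
Moreover, if $w$ is a holomorphic coordinate on a neighbourhood of a compact set $Q\subset\tM$, then
\begin{equation}\label{E:chart}
k(x,y)-\frac{dw(x)}{w(x)-w(y)}\quad\text{is bounded for }x\ne y\text{ in }Q.
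\end{equation}
This is clear away from the diagonal. Near the diagonal we may assume by invariance that $x,y\neq\infty$, and then it holds because $(w(x)-w(y))/(x-y)$ is holomorphic and has no zeros.

Given a path $\{\phi_t\}$, lift it to an isotopy of $\tM$ starting at the identity, and write $x_t=\phi_t(x)$. For $x\neq y$ in $\tM$ put
\[
J_\phi(x,y)=\int_0^1\im\big(k(x_t,y_t)\dot x_t+k(y_t,x_t)\dot y_t\big)\,dt .
\]
Since $\phi_t$ preserves area, the function $x\mapsto|\dot x_t|$ has norm at most $\|X_t\|_{L^p(M)}$ in $L^p(U)$. For a path $\{f_t\}$ supported in $U$ and for $x\neq y$ in $U$, let $\Theta_f(x,y)$ be the increment of $\arg\big(\zeta(f_tx)-\zeta(f_ty)\big)$ as $t$ runs from $0$ to $1$.

\begin{lma}\label{L:top}
Let $\{f_t\}$ be a path supported in $U$, and let $\{\phi_t\}$ be any path with $\phi_1=f_1$. Then there is a function $e\colon U\to[0,\infty)$ with
\[\|e\|_{L^p(U)}\le C\big(l_p(\{f_t\})+l_p(\{\phi_t\})\big)\]
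such that $|\Theta_f(x,y)-J_\phi(x,y)|\le e(x)+e(y)$ for all $x\ne y$ in $U$.
\end{lma}

For a measurable set $E\subset\tM$ of finite area put $K_E(x)=\int_Ek(x,y)\,d\mu(y)$.

\begin{lma}\label{L:an}
For every $\eta>0$ there is $r_0>0$ such that the following hold whenever $\mu(E)=\pi r^2$ with $r\le r_0$.
\begin{enumerate}
\item[(a)] For all $x$, both $\int_E|k(x,y)|\,d\mu(y)$ and $\int_E|k(y,x)|\,d\mu(y)$ are at most $(1+\eta)\,2\pi r$.
\item[(b)] For all $x$, we have $|K_E(x)|\le(1+\eta)\,\pi r$.
\item[(c)] $\int_E|K_E|\,d\mu\le(1+\eta)\,\frac23\pi^2r^3$.
\end{enumerate}
\end{lma}

In the next two proofs, points of $U$ are identified with their $\zeta$-coordinates.

\begin{proof}[Proof of Theorem \ref{T:estimate}(a) and (b)]
Let $\eta,\delta\in(0,1)$ and $0<r<\min(r_0,R/2)$. Consider
\[D=\{|\zeta|<r\},\qquad A=\{r<|\zeta|<r\sqrt{1+\delta}\},\]
whose areas are $\pi r^2$ and $\delta\pi r^2$. For $u\in C_c^\infty(0,1)$ put
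\[
\omega(\zeta)=u\Big(\frac{|\zeta|^2-r^2}{\delta r^2}\Big),\qquad f_t(\zeta)=e^{it\omega(\zeta)}\zeta\qquad(\zeta\in A),
\]
and extend $f_t$ by the identity. This is an autonomous Hamiltonian flow, and $u\mapsto f_1$ is a homomorphism. Set
\[N=r\|\omega\|_{L^p(A)}=r(\delta\pi r^2)^{1/p}\|u\|_{L^p}.\]
The speed of the flow is $|\zeta\,\omega(\zeta)|$, so
\begin{equation}\label{E:upper}
\|f_1\|_p\le l_p(\{f_t\})\le\sqrt{1+\delta}\,N .
\end{equation}

Let $\{\phi_t\}$ be any path ending at $f_1$, and let $L=l_p(\{\phi_t\})$. Fix $x\in A$. The points of $D$ are fixed by $f_t$, and the mean of $1/(f_tx-y)$ over $y\in D$ is $1/f_tx$. Hence the mean of $\Theta_f(x,y)$ over $y\in D$ is exactly $\omega(x)$. Averaging Lemma \ref{L:top} over $y\in D$, and using that $\phi_t$ preserves area, we get
\begin{align*}
|\omega(x)|\le{}&\frac1{\pi r^2}\int_0^1|K_{\phi_tD}(x_t)|\,|\dot x_t|\,dt
+\frac1{\pi r^2}\int_0^1\!\!\int_D|k(y_t,x_t)|\,|\dot y_t|\,d\mu(y)\,dt\\
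&+e(x)+\frac1{\pi r^2}\int_De\,d\mu .
\end{align*}

We take norms in $L^p(A)$ and apply Minkowski's inequality to the integrals in $t$. By Lemma \ref{L:an}(b), the first term has norm at most $(1+\eta)L/r$.

For the second term, apply Lemma \ref{L:an}(a) to $\phi_tD$ and to $\phi_tA$. The kernel $|k(y_t,x_t)|$ has integral at most $(1+\eta)2\pi r$ over $y\in D$, and at most $(1+\eta)2\pi r\sqrt\delta$ over $x\in A$. By Schur's test the second term has norm at most $2(1+\eta)\delta^{1/(2p)}L/r$.

Since $\mu(A)\le\mu(D)$, the last two terms together have norm at most $2\|e\|_{L^p(U)}\le2C(2N+L)$. Multiplying by $r$ gives
\[N\le(1+\eta)\big(1+2\delta^{1/(2p)}\big)L+2Cr(2N+L).\]
As the path was arbitrary,
\begin{equation}\label{E:lower}
\|f_1\|_p\ge\frac{1-4Cr}{(1+\eta)(1+2\delta^{1/(2p)})+2Cr}\,N .
\end{equation}
The fraction does not depend on $u$. As $\eta,\delta,r\to0$ it tends to $1$ if $p<\infty$, and to $1/3$ if $p=\infty$. After multiplying $u$ by a suitable constant, \eqref{E:upper} and \eqref{E:lower} give (a) and (b).
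\end{proof}

\begin{proof}[Proof of Theorem \ref{T:estimate}(c)]
Let $\eta\in(0,1)$. Choose $h\in C_c^\infty(0,1)$ with $0\le h\le1$ and $\int_0^1h(s)s^2\,ds\ge(1-\eta)/3$. For small $r\le r_0$ take disjoint discs $D_1,\dots,D_d\subset U$ of radius $r$, with centres $a_1,\dots,a_d$. The vector fields
\[Y_j(\zeta)=i\,h\Big(\frac{|\zeta-a_j|}r\Big)\frac{\zeta-a_j}{|\zeta-a_j|}\]
are Hamiltonian and have disjoint supports. Let $\{f_t\}$ be the flow of $\sum v_jY_j$, and put $I(v)=f_1$. Then $I$ is a homomorphism, and $l_\infty(\{f_t\})\le N:=\max_j|v_j|$.

Choose $j$ with $|v_j|=N$. Write $D=D_j$, and translate the coordinate so that $a_j=0$. The flow preserves $D$ and $\mu$, and $\int_D(x-y)^{-1}d\mu(y)=\pi\bar x$ for $x\in D$. Therefore
\begin{align*}
\iint_{D\times D}\Theta_f&=v_j\iint_{D\times D}\im\frac{Y_j(x)-Y_j(y)}{x-y}\\
&=2\pi v_j\int_D\im\big(Y_j(x)\bar x\big)\,d\mu(x)=4\pi^2r^3v_j\int_0^1h(s)s^2\,ds .
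\end{align*}
Let $\{\phi_t\}$ be a path ending at $f_1$, with $l_\infty$-length $L$. By symmetry in $x$ and $y$, and by Lemma \ref{L:an}(c),
\[
\Big|\iint_{D\times D}J_\phi\Big|\le2\int_0^1\|X_t\|_{L^\infty}\int_{\phi_tD}|K_{\phi_tD}|\,d\mu\,dt\le(1+\eta)\tfrac43\pi^2r^3L .
\]
By Lemma \ref{L:top} the two double integrals differ by at most $2\pi^2r^4C(N+L)$. Hence
\[(1-\eta)N\le(1+\eta)L+\tfrac32Cr(N+L),\]
and it suffices to take $\eta$ and $r$ small.
\end{proof}

\section{Topological bound}\label{S:top}

Here we prove Lemma \ref{L:top}. For a path $\{\phi_t\}$ let $\tau_\phi(x)=\int_0^1|\dot x_t|\,dt$. By Minkowski's inequality, $\|\tau_\phi\|_{L^p(U)}\le l_p(\{\phi_t\})$. The coordinate $\zeta$ is holomorphic near $\overline U$, so \eqref{E:chart} gives
\[|\Theta_f(x,y)-J_f(x,y)|\le C\big(\tau_f(x)+\tau_f(y)\big).\]
It is therefore enough to prove a bound of the required form for $\Delta=J_\phi-J_f$.

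\medskip
\noindent\emph{Surfaces of positive genus.}
In this case $\tM\subset\C$. For $x\neq y$ in $\tM$ let $W_\phi(x,y)$ be the increment of $\arg(x_t-y_t)$ along the lifted path, and define $W_f$ in the same way. The form $\kappa\bar x\,dx/(1+\kappa|x|^2)$ has $g_\kappa$-norm $|\kappa x|\le1$. Hence
\[|W_\phi(x,y)-J_\phi(x,y)|\le C\big(\tau_\phi(x)+\tau_\phi(y)\big),\]
and similarly for $f$. It remains to show that $W_\phi=W_f$.

The lifts of $\phi_1$ and $f_1$ cover the same map, and both commute with all deck transformations. So they differ by a central deck transformation, which is a translation if $\kappa=0$ and the identity if $\kappa=-1$. In both cases $\phi_1x-\phi_1y=f_1x-f_1y$. Thus $W_\phi-W_f$ is a continuous function with values in $2\pi\Z$ on the connected space of pairs of distinct points, and so it is constant.

The trajectories of the two lifted paths have uniformly bounded $g_\kappa$-length. If $\kappa=0$, let $|x-y|\to\infty$. If $\kappa=-1$, let $x\to1$ and $y\to-1$. In either case $W_\phi(x,y)$ and $W_f(x,y)$ tend to $0$, so the constant is $0$.

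\medskip
\noindent\emph{The sphere.}
On the connected space of quadruples of distinct points of $\C\cup\{\infty\}$, the cross-ratio
\[c=\frac{(x-y)(z-w)}{(x-z)(y-w)}\]
is a smooth function with values in $\C\setminus\{0\}$. The increment of $\arg c$ along $\{\phi_t\}$ equals
\[W_\phi(x,y,z,w)=J_\phi(x,y)+J_\phi(z,w)-J_\phi(x,z)-J_\phi(y,w).\]
Indeed, each point occurs once with each sign, so the terms of $k$ containing $\kappa$ cancel. The resulting identity of $1$-forms extends by continuity to quadruples containing $\infty$.

As before, $W_\phi-W_f$ is continuous with values in $2\pi\Z$, hence constant. It changes sign when $y$ and $z$ are interchanged, so it is zero. This says that
\[\Delta(x,y)=\Delta(x,z)+\Delta(y,w)-\Delta(z,w).\]
Let $b(x)$ be the mean of $|\Delta(x,z)|$ over $z\in M$, and let $b_0$ be the mean of $b$. Averaging over $z$ and $w$ gives
\[|\Delta(x,y)|\le b(x)+b(y)+b_0.\]
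The constant $b_0$ has norm at most $\|b\|_{L^p(M)}$ in $L^p(M)$, so we only have to estimate $b$. By \eqref{E:size},
\[
\int_M|J_\phi(x,z)|\,d\mu(z)\le C\int_0^1\!\!\int_M\big(1+\dist(x_t,z_t)^{-1}\big)\big(|\dot x_t|+|\dot z_t|\big)\,d\mu(z)\,dt .
\]
Since $\phi_t$ preserves area, the kernel $1+\dist(x_t,z_t)^{-1}$ has integral at most $C$ in each variable. By Schur's test and Minkowski's inequality, the right-hand side has norm at most $C\,l_p(\{\phi_t\})$ in $L^p(M)$. The same argument applies to $f$. Hence $\|b\|_{L^p(M)}\le C(l_p(\{f_t\})+l_p(\{\phi_t\}))$, as required. \qed

\section{Analytical bounds}\label{S:an}

\subsection{Estimating the Cauchy transform}

We first prove the planar form of Lemma \ref{L:an}. Part (b) below is the Ahlfors--Beurling inequality \cite{AB}, whose classical proof we include. Part (c) says that the disc is extremal for the whole distribution function of the Cauchy transform. For the sharp $L^2$-inequality of this kind see \cite{WZ}.

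\begin{lma}\label{L:plane}
Let $\nu$ be a measure on $\C$ with bounded support, with density between $0$ and $1$, and with total mass $\pi r^2$. Put $F(z)=\frac1\pi\int\frac{d\nu(w)}{z-w}$. Then:
\begin{enumerate}
\item[(a)] $\int|z-w|^{-1}d\nu(w)\le2\pi r$ for all $z$;
\item[(b)] $|F(z)|\le r$ for all $z$;
\item[(c)] $\nu\{|F|<s\}\ge\pi s^2$ for $0<s\le r$, and consequently $\int|F|\,d\nu\le\frac23\,r\,\nu(\C)$.
\end{enumerate}
\end{lma}

\begin{proof}
We may assume that $r>0$. Among measures with density at most $1$ and mass $\pi r^2$, the integral of a function is maximized by Lebesgue measure on a superlevel set of area $\pi r^2$. In (a) this set is the disc of radius $r$ about $z$, and the integral over it is $2\pi r$.

For (b), translate and rotate so that $z=0$ and $\pi|F(0)|=\int\re(1/w)\,d\nu(w)$. The superlevel set is now $\{\re(1/w)>1/(2r)\}=\{|w-r|<r\}$. The integral over it is $\int_{-\pi/2}^{\pi/2}2r\cos^2\theta\,d\theta=\pi r$.

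For (c), note that the Cauchy transform of a bounded density with bounded support is continuous and tends to $0$ at infinity. So $\Omega=\{|F|<s\}$ is open. Suppose that $\nu(\Omega)<\pi s^2$. Write $F=F_1+F_2$, where $F_1$ and $F_2$ are the transforms of the restrictions of $\nu$ to $\Omega$ and to $\C\setminus\Omega$. By (b), $|F_1|<s$ everywhere, so $F_2$ has no zeros outside $\Omega$. Also, $F_2$ is holomorphic on $\Omega$, and
\begin{equation}\label{E:infty}
\lim_{z\to\infty}zF_2(z)=\nu(\C\setminus\Omega)/\pi>0 .
\end{equation}
Thus the zeros of $F_2$ form a compact subset of $\Omega$. If there were infinitely many, then $F_2$ would vanish on a component of $\Omega$. It would then vanish on the boundary of that component, which is a non-empty subset of $\C\setminus\Omega$. So there are finitely many zeros.

The winding number of $F_2$ along a large circle is the sum of the multiplicities of these zeros, and hence is non-negative. By \eqref{E:infty} it equals $-1$. This contradiction proves the first claim of (c). Together with (b), it gives
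\[\int|F|\,d\nu=\int_0^r\nu\{|F|\ge s\}\,ds\le\int_0^r\pi(r^2-s^2)\,ds=\tfrac23\pi r^3.\qedhere\]
\end{proof}

\subsection{Estimating the kernel on a surface}

The set $E$ in Lemma \ref{L:an} need not lie in a single chart. We therefore write $k$, up to a bounded error, as an average of planar kernels.

\begin{proof}[Proof of Lemma \ref{L:an}]
Put $\theta=1+\eta/2$. Cover $M$ by finitely many discs with holomorphic coordinates $w_j$ in which $g=\lambda_j^2|dw_j|^2$ and $\theta^{-1}\le\lambda_j\le1$. Choose a smooth partition of unity $\{\chi_j\}$ with compact supports in these discs. Pass to all the lifts of these data to $\tM$, keeping the notation. Set
\[m_j(x,y)=\min\big(\chi_j(x),\chi_j(y)\big),\qquad k_j(x,y)=\frac{dw_j(x)}{w_j(x)-w_j(y)},\]
where $m_jk_j$ is read as $0$ when $m_j=0$.

Let $C_\eta$ denote constants that may depend on these choices. We have
\[0\le1-\sum_jm_j(x,y)=\frac12\sum_j|\chi_j(x)-\chi_j(y)|\le\min\big(1,C_\eta\dist(x,y)\big).\]
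By \eqref{E:size}, the kernel $(1-\sum m_j)k$ is bounded. By \eqref{E:chart} and invariance under deck transformations, so is $\sum m_j(k-k_j)$. Hence
\begin{equation}\label{E:mix}
\Big|k-\sum_jm_jk_j\Big|\le C_\eta .
\end{equation}
Choose $r_0$ so that $C_\eta r_0\le\eta/3$.

Since $|dw_j|\le\theta$, both $|k(x,y)|$ and $|k(y,x)|$ are at most
\[C_\eta+\theta\sum_{j:\ m_j(x,y)>0}\frac{\chi_j(x)}{|w_j(x)-w_j(y)|}.\]
In each chart $\mu$ has density $\lambda_j^2\le1$. By Lemma \ref{L:plane}(a), the integral of this expression over $y\in E$ is at most $C_\eta\pi r^2+2\pi\theta r$. This proves (a).

For $0<s<1$ let $\nu_{j,s}$ be the image under $w_j$ of the restriction of $\mu$ to $E\cap\{\chi_j>s\}$. It has density at most $1$ and mass at most $\pi r^2$. Let $F_{j,s}$ be its transform, as in Lemma \ref{L:plane}. The number $m_j(x,y)$ is the length of the set of $s\in(0,1)$ with $\chi_j(x)>s$ and $\chi_j(y)>s$. So \eqref{E:mix} and Fubini's theorem give
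\[|K_E(x)|\le\theta\pi\sum_j\int_0^{\chi_j(x)}\big|F_{j,s}(w_j(x))\big|\,ds+C_\eta\pi r^2 .\]
As $|F_{j,s}|\le r$ and $\sum\chi_j=1$, this proves (b). Integrating over $x\in E$ and applying Lemma \ref{L:plane}(c), we obtain
\begin{align*}
\int_E|K_E|\,d\mu&\le\theta\pi\sum_j\int_0^1\!\!\int|F_{j,s}|\,d\nu_{j,s}\,ds+C_\eta\pi^2r^4\\
&\le\tfrac23\theta\pi r\sum_j\int_0^1\mu\big(E\cap\{\chi_j>s\}\big)\,ds+C_\eta\pi^2r^4
=\tfrac23\theta\pi^2r^3+C_\eta\pi^2r^4 .
\end{align*}
This proves (c).
\end{proof}

\section{Bi-Lipschitz embeddings of vector spaces}

\subsection{The obstruction}

We return to an arbitrary surface $(M,g)$. If it has boundary, enlarge it to a closed Riemannian surface. Embed the closed surface isometrically in some $\R^n$. Then $\G$ becomes a subset of $L^p(M;\R^n)$. Preservation of area and Minkowski's inequality give
\begin{equation}\label{E:chord}
\|\phi-\psi\|_{L^p}=\|\phi\psi^{-1}-\Id\|_{L^p}\le d_p(\phi,\psi).
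\end{equation}
The next lemma almost reverses this inequality for $C^1$-close maps. For $p=2$ on flat tori, a comparison of this kind in Sobolev neighbourhoods is proved by Drivas, Heslin and Misio{\l}ek \cite{DHM}.

\begin{lma}\label{L:local}
For every $\eta>0$ there is a $C^1$-neighbourhood $\mathcal N$ of $\Id$ in $\G$ such that $\|\phi\|_p\le(1+\eta)\|\phi-\Id\|_{L^p}$ for all $\phi\in\mathcal N$.
\end{lma}

\begin{proof}
The path constructed below fixes every fixed point of $\phi$. So we may extend $\phi$ by the identity and assume that $M$ is closed.

By Weinstein's theorem \cite{W}, there is a symplectomorphism $\Psi=(\Psi_1,\Psi_2)$ from a neighbourhood of the zero section of $T^*M$ onto a neighbourhood of the diagonal of $(M\times M,(-\mu)\oplus\mu)$, with $\Psi(0_x)=(x,x)$. If $\phi$ is $C^1$-close to $\Id$, then its graph is the image under $\Psi$ of the graph of a $C^1$-small closed $1$-form $\alpha$. This form vanishes at the fixed points of $\phi$. For $t\in[0,1]$ put
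\[a_t(x)=\Psi_1(t\alpha_x),\qquad b_t(x)=\Psi_2(t\alpha_x),\qquad\phi_t=b_t\circ a_t^{-1}.\]
These are diffeomorphisms $C^1$-close to $\Id$. Since $t\alpha$ is closed, $\phi_t$ preserves area. Thus $\{\phi_t\}$ is a path ending at $\phi$.

Let $P_x,Q_x\colon T_x^*M\to T_xM$ be the derivatives of $\Psi_1$ and $\Psi_2$ along the fibre at $0_x$. The fibre is transverse to the zero section, so $Q_x-P_x$ is invertible. As $\phi\to\Id$ in $C^1$, we have, uniformly in $x$ and $t$,
\[\dot a_t(x)=P_x\alpha_x+o(|\alpha_x|),\qquad\dot b_t(x)=Q_x\alpha_x+o(|\alpha_x|)\]
as vectors in $\R^n$. It follows that both
\[X_t(b_t(x))=\dot b_t(x)-d\phi_t\big(\dot a_t(x)\big)\quad\text{and}\quad\phi(a_1(x))-a_1(x)=\int_0^1(\dot b_t-\dot a_t)(x)\,dt\]
are equal to $(Q_x-P_x)\alpha_x+o(|\alpha_x|)$. The Jacobians of $a_1$ and $b_t$ tend uniformly to $1$. Hence $\|X_t\|_{L^p}=(1+o(1))\|\phi-\Id\|_{L^p}$, uniformly in $t$.
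\end{proof}

\begin{proof}[Proof of Theorem \ref{T:obstruction}]
Let $F\colon V\to\G$ have distortion at most $\Lambda$, and fix $\eta>0$. In the $C^1$-topology $\G$ is a second countable topological group. Choose a $C^1$-bounded open neighbourhood $\mathcal U$ of $\Id$ with $\mathcal U\mathcal U^{-1}\subset\mathcal N$. Countably many right translates $\mathcal U_i$ of $\mathcal U$ cover $\G$. By \eqref{E:chord} and Lemma \ref{L:local},
\[\|\phi-\psi\|_{L^p}\le d_p(\phi,\psi)\le(1+\eta)\|\phi-\psi\|_{L^p}\qquad(\phi,\psi\in\mathcal U_i).\]
By the Arzel\`a--Ascoli theorem, each $\mathcal U_i$ is therefore totally bounded for $d_p$.

Let $V'\subset V$ be a complete linear subspace. By Baire's theorem there are a ball $B\subset V'$ and an index $i$ such that $B\cap F^{-1}(\mathcal U_i)$ is dense in $B$. In particular $B$ is totally bounded, so $\dim V'<\infty$. This proves the last assertion of the theorem.

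The first assertion is trivial for $p=\infty$, so let $p<\infty$. The restriction of $F$ to $B\cap F^{-1}(\mathcal U_i)$ extends by continuity to a map $B\to L^p(M;\R^n)$ of distortion at most $(1+\eta)\Lambda$. Pairing with a Gaussian vector in $\R^n$ embeds the target into a scalar $L^p$-space with distortion $1$.

Now take any finite subset of $V$, and let $V'$ be its span. A dilation and a translation move the subset into $B$. So it embeds into an $L^p$-space with distortion at most $(1+\eta)\Lambda$. By (L) we get $c_p(V)\le(1+\eta)\Lambda$, and we let $\eta\to0$.
\end{proof}

\subsection{The optimal embeddings}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Theorem \ref{T:obstruction}, it only remains to construct the group embeddings.

If $p=\infty$ and $\dim V<\infty$, a fine net in the dual unit sphere embeds $V$ linearly into some $\ell^\infty_d$ with distortion close to $1$. Compose this embedding with the map of Theorem \ref{T:estimate}(c).

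In the other cases let $\mathcal E$ be the closure of $C_c^\infty(0,1)$ in $L^p[0,1]$. For $p<\infty$ it is all of $L^p[0,1]$. For $p=\infty$ it contains an isometric copy of $C[0,1]$, and hence of every separable normed space. So if $c_p(V)<\infty$, there is a linear embedding $T\colon V\to\mathcal E$ with distortion arbitrarily close to $c_p(V)$.

We perturb $T$ so that it takes values in $C_c^\infty(0,1)$. Write $V$ as an increasing union of subspaces $V_m$ with $\dim V_m=m$. Inductively choose a non-zero $e_m\in V_m$ annihilated by $e_1^*,\dots,e_{m-1}^*$. Then $e_m\notin V_{m-1}$, so there is a bounded functional $e_m^*$ on $V$ that vanishes on $V_{m-1}$ and has $e_m^*(e_m)=1$. Every $v\in V$ is the finite sum $\sum e_m^*(v)e_m$. Given $\eta>0$, choose $u_m\in C_c^\infty(0,1)$ with
\[\sum_m\|e_m^*\|\,\|u_m-Te_m\|_{L^p}<\eta ,\]
and put $T'v=\sum e_m^*(v)u_m$. Then $\|T'-T\|<\eta$. Let $I$ be the homomorphism of Theorem \ref{T:estimate}(a) or (b). For small $\eta$ and $\eps$, the distortion of $I\circ T'$ exceeds $c_p(V)$ (if $p<\infty$) or $3$ (if $p=\infty$) by as little as we wish.
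\end{proof}

\begin{proof}[Proof of Corollary \ref{C:finite}]
Independent Gaussian variables show that $c_p(\ell^2_d)=1$. The identity maps from $\ell^1_d$ to $\ell^p_d$ and to $\ell^2_d$ then give $c_p(\ell^1_d)\le\min(d^{1-1/p},\sqrt d)$.

Conversely, let $p<\infty$, and let $u_1,\dots,u_d\in L^p$ be the images of the basis vectors under a linear map of norm $1$ and distortion $\Lambda$. Averaging over signs gives
\[\frac d\Lambda\le\Big(\mathbb E\,\Big\|\sum_j\pm u_j\Big\|_{L^p}^p\Big)^{1/p}\le B_p\Big\|\Big(\sum_ju_j^2\Big)^{1/2}\Big\|_{L^p}\le B_p\,d^{\max(1/p,1/2)} .\]
Here $B_p$ is the constant in Khintchine's inequality, and $B_p=1$ for $p\le2$. Now apply Theorem \ref{T:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:infinite}]
For the first claim apply Theorem \ref{T:main} to the finitely supported sequences in $\ell^1$. For the others, send each element of $\mathcal E$ to a function in $C_c^\infty(0,1)$ at distance at most $1$, and apply $I$. This is a quasi-isometric embedding of $\mathcal E$. For $p=\infty$, every separable metric space embeds isometrically into $C[0,1]$, and hence into $\mathcal E$.
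\end{proof}

\begin{proof}[Proof of Corollary \ref{C:exponent}]
Suppose that the spaces for $p<q$ are bi-Lipschitz homeomorphic. By Theorem \ref{T:main}, the numbers $c_p(\ell^q_d)$ are then bounded in $d$. Since $L^p$ has cotype $\max(p,2)$, this forces $q\le2$. But for $p<q\le2$, the infimal distortions of $\ell^1_d$ in the two spaces grow at different rates, by Corollary \ref{C:finite}.
\end{proof}

\appendix
\section{Non-existence of isometric embeddings}\label{A:isometric}

\begin{prop}
Let $M=S^2$ with any Riemannian metric, and suppose that $p\in[1,\infty]$ is not an even integer. Then there is no isometric group embedding of $\ell^2_3$ into $(\G,d_p)$.
\end{prop}

\begin{proof}
Suppose that $\Phi$ is one. By \eqref{E:chord} it is continuous as a map into $L^1(M;\R^n)$. The diffeomorphism group of $S^2$ is Polish in the $C^\infty$-topology, and it injects continuously into this space. By the Lusin--Souslin theorem, $\Phi$ is a Borel map into the diffeomorphism group. Borel homomorphisms of Polish groups are continuous \cite[Theorems 15.1 and 9.10]{Ke}. A continuous action of a Lie group by diffeomorphisms is smooth \cite[Section 5.2]{MZ}.

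Thus $\Phi(tv)$ is the flow of a smooth area-preserving vector field $X_v$. These fields commute and depend linearly on $v$. For $t>0$ we have
\[\|\Phi(tv)-\Id\|_{L^p}\le\|\Phi(tv)\|_p=t|v|\le t\|X_v\|_{L^p}.\]
Dividing by $t$ and letting $t\to0$ gives $\|X_v\|_{L^p}=|v|$.

Since the fields commute, each function $\mu(X_v,X_w)$ is constant. The constant is zero, because $X_v$ vanishes somewhere on $S^2$. So at each point $x$ the linear map $v\mapsto X_v(x)$ has rank at most one. On the open set $O$ where the rank is one, we can write
\[|X_v(x)|=\lambda(x)\,|\langle \xi(x),v\rangle|,\]
where $\lambda>0$ and $\xi\colon O\to\R P^2$ is the smooth map given by the unit normal to the kernel. The map $\xi$ is constant along the orbits of the action, and in $O$ these are one-dimensional. By Sard's theorem, $\xi(O)$ has measure zero.

If $p=\infty$, then $\lambda\le1$. For each unit vector $v$ there is a point $x$ with $|X_v(x)|=1$, and at that point $\xi(x)=\pm v$. So $\xi$ is onto, which is a contradiction.

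If $p<\infty$, then the singular measure $m=\xi_*(\lambda^p\mu)$ satisfies $\int|\langle\xi,v\rangle|^p\,dm(\xi)=|v|^p$ for all $v$. A multiple of the uniform measure on $\R P^2$ satisfies the same identity. When $p$ is not an even integer, these integrals determine a finite measure on $\R P^2$ uniquely \cite{N}. This is again a contradiction.
\end{proof}

\end{document}
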